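\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mcl}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\eqD}{\overset{d}{=}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the characterization of space-filling SLE$_{\kappa'}$\\
for $\kappa'\in(4,8)$ on Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

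\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller showed that space-filling SLE$_{\kappa'}$, $\kappa'\in(4,8)$, is the only
curve on a $4/\sqrt{\kappa'}$-quantum cone which has the mating-of-trees boundary length
process and satisfies a quantum Markov property. We give a short proof of the strong form of
their theorem. The new ingredient is an a priori estimate for the unknown curve: along any one of
its branches, at most $\delta^{-2-o(1)}$ disjoint segments have diameter at least $\delta$. It
lets us compare the unknown curve with an SLE through a single homeomorphism, which is absolutely
continuous on lines and hence conformal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\kappa'\in(4,8)$ and $\gamma=4/\sqrt{\kappa'}$. Draw an independent space-filling
SLE$_{\kappa'}$ on a $\gamma$-quantum cone and run it so that it covers one unit of Liouville
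quantum gravity (LQG) area per unit time. By the mating-of-trees theorem of Duplantier, Miller and
Sheffield~\cite{DMS}, its left and right boundary lengths evolve as a correlated planar Brownian
motion $Z$, and the unexplored region at each time is a $\frac{3\gamma}{2}$-quantum wedge
independent of the past. The main theorem of Gwynne and Miller~\cite{GM} is the converse.

\begin{thm}[Gwynne--Miller, informal version]\label{thm-intro}
Let $\wt\eta$ be a space-filling curve, coupled in an arbitrary way with a $\gamma$-quantum cone
and parameterized by quantum area. Suppose that its topology and boundary lengths are those
encoded by $Z$, and that the unexplored region at each time is a $\frac{3\gamma}{2}$-quantum wedge
independent of the past. Then $\wt\eta$ is a space-filling SLE$_{\kappa'}$ independent of the cone.
\end{thm}

We give a new proof of the precise and stronger version \cite[Theorem~2.4]{GM}, which is
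Theorem~\ref{thm-main} below. The chordal and Brownian surface characterizations of~\cite{GM} are
derived from this version in Sections~6 and~7 of that paper. We do not revisit those derivations.

\subsection{The method and earlier work}

Cut time into short intervals and remove the largest bubbles which $\wt\eta$ fills in during each
of them. These bubbles have the same law as for SLE, so they can be reassembled into a genuine
SLE-decorated cone. This produces a homeomorphism $\Psi$ of the plane which is conformal off a
union of SLE$_{\kappa'}$-type curves. The difficulty is to show that $\Psi$ is conformal
everywhere.

Conformal removability cannot do this in general. The range of SLE$_{\kappa'}$ is removable for
$4<\kappa'\le\kappa_0\approx5.6158$~\cite{KMS,GP}, but it is not removable for $\kappa'$ close
to~$8$~\cite{LZ}. McEnteggart, Miller and Qian~\cite{MMQ} proved that such a map is absolutely
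continuous on lines, and hence conformal, if the \emph{image} curve satisfies a non-self-tracing
condition and has upper Minkowski dimension less than~$2$. They verify these conditions when the
image is an SLE, which here is the statement to be proved. The argument of~\cite{GM}, the only
one we know of for the whole range of $\kappa'$, avoids estimating the unknown curve. It builds a
long sequence of intermediate surfaces and adds up the distortions of the maps between them.

We estimate the unknown curve directly. In a bead of the unexplored wedge, two boundary points at
quantum distance $\ell$ along the boundary are joined by a chain of Whitney squares, each
containing a ball of comparable size and of mass at most $\ell^{2-o(1)}$. By Koebe's theorem this
remains true however the bead is embedded in the plane. So a segment of $\wt\eta$ of mass $\ell^2$
is not much wider than some nearby ball of about the same mass. As the ambient field is a Gaussian
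free field (GFF), there is room for only $\delta^{-2-o(1)}$ such segments of diameter $\delta$.
On the SLE side, the same estimate gives $\delta^{-2+c}$ because SLE$_{\kappa'}$ has dimension
less than~$2$. Together these two bounds show that $\Psi$ is absolutely continuous on lines.

Several ideas are borrowed. Reassembling the bubbles, and viewing a bubble as a limit of beads
while conditioning on the sizes of the future beads, come from~\cite{GM}; our
Section~\ref{sec-law} is a streamlined form of \cite[Section~3.4]{GM}. The use of Whitney chains
and of absolute continuity on lines follows Jones and Smirnov~\cite{JS} and~\cite{MMQ}.
Lemma~\ref{lem-round} plays, for the unknown curve, the role of the fact that a space-filling SLE
segment contains a ball of almost its own size \cite[Proposition~3.4]{GHM}. What is new is the
estimate of Section~\ref{sec-diam} and its use in Section~\ref{sec-glue}.

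No result of~\cite{GM} is used. As in that paper, mating-of-trees theory is taken as known, since
it is needed to state the theorem. Beyond it and classical facts about Brownian motion, the GFF and
conformal maps, we use only basic properties of LQG measures and the dimension of SLE$_{\kappa'}$.
The proof has no intermediate surfaces, distortion bounds, stability event, KPZ estimate for
expected areas or quantitative cone-time estimates. It does not identify the bubbles as quantum
disks or show that they determine the surface, and it does not invoke removability, even for
simple SLE.

\subsection{Outline}

Section~\ref{sec-prelim} lists the background facts and states the theorem. In
Section~\ref{sec-law} we show that the bubbles of $\wt\eta$ have the right joint law.
Section~\ref{sec-diam}, which does not depend on Section~\ref{sec-law}, proves the a priori
estimate. In Section~\ref{sec-glue} we construct $\Psi$, prove that it is conformal, and conclude.

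\section{Preliminaries}\label{sec-prelim}

Throughout, $\kappa'\in(4,8)$, $\gamma=4/\sqrt{\kappa'}\in(\sqrt2,2)$ and $Q=2/\gamma+\gamma/2$.
We also fix $q\in(1,4/\gamma^2)$, so that $q<2$. We write $x\preceq y$ if $x\le Cy$ for a finite,
possibly random, constant $C$ which does not depend on the quantities being varied. Inequalities
between points of $\R^2$ are coordinatewise, and $|J|$ is the length of an interval $J$.

\subsection{Liouville quantum gravity surfaces}\label{sec-lqg}

Let $\mu_h$ and $\nu_h$ be the $\gamma$-LQG area and boundary length measures of a field
$h$~\cite{DS}. A quantum surface is a domain with a field, modulo the coordinate changes
$h\mapsto h\circ f+Q\log|f'|$. The area measure is covariant under all conformal maps
simultaneously~\cite{SW} and determines the field~\cite{BSS}. So we may regard a quantum surface as
a domain with a measure, modulo conformal maps.

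\medskip\noindent\textit{Moments} (see \cite[Section~2]{RV}).
Let $h$ be a whole-plane GFF with mean zero on the unit circle. The mass of a ball has finite
moments of all orders in $(-\infty,4/\gamma^2)$. For $p>0$ we have
$\E[\mu_h(B_\rho(z))^{-p}]\preceq\rho^{-C(p)}$, uniformly for $\rho<1$ and $z$ in a bounded set. Now
let $h$ be a free-boundary GFF on $\HH$ with mean zero on the unit semicircle. For intervals
$J\subset[-2,2]$, the length $\nu_h(J)$ has all negative moments, and for $0<p<4/\gamma^2$,
\begin{equation}\label{eqn-moment}
\E[\nu_h(J)^p]\preceq|J|^{\zeta(p)},\qquad \zeta(p)=1+(p-1)(1-\gamma^2p/4).
\end{equation}

\noindent\textit{The $\gamma$-quantum cone} \cite[Section~4.3]{DMS}.
In the circle average embedding, its field can be written as a whole-plane GFF, minus
$\gamma\log|\cdot|$, plus a random continuous function. Any other embedding into $(\C,0,\infty)$
differs from this one by a map $z\mapsto cz$.

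\medskip\noindent\textit{The $\frac{3\gamma}2$-quantum wedge}
(\cite[Section~4.4]{DMS}, in the form given in \cite[Section~2]{AHS}).
This is a chain of doubly marked disks, which form a Poisson point process with the following
intensity. Let $\mathsf a=\gamma-2/\gamma>0$. Let $(Y_t)_{t\ge0}$ and $(Y_{-t})_{t\ge0}$ be
independent copies of $B_{2t}-\mathsf at$ conditioned to stay negative, where $B$ is a standard
Brownian motion. Let $h^\dagger$ be an independent free-boundary GFF on $\HH$ minus its averages
over the semicircles centered at $0$. A disk is $(\HH,\phi_0+c,0,\infty)$, where
\begin{equation}\label{eqn-bead}
\phi_0=h^\dagger+Y_{\log|\cdot|}-Q\log|\cdot|
\end{equation}
and $c$ is sampled independently from the infinite measure $e^{-\mathsf ac}\,dc$. By~\cite{RP},
$(-Y_t)_{t\ge0}$ has the law of $(|\mathbf B_{2t}+(\mathsf at,0,0)|)_{t\ge0}$, where $\mathbf B$ is
a standard Brownian motion in $\R^3$.

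\subsection{Space-filling SLE and the peanosphere}\label{sec-mot}

Let $(\C,h,0,\infty)$ be a $\gamma$-quantum cone. Let $\eta$ be an independent whole-plane
space-filling SLE$_{\kappa'}$~\cite{IG4}, parameterized by $\mu_h$ with $\eta(0)=0$. Its boundary
length process $Z=(L,R)$ is a two-sided Brownian motion with $Z_0=0$ and correlation
$-\cos(\pi\gamma^2/4)$. Put
\[
M_r=\{s\ge r: Z\ge Z_s\text{ on }[r,s]\},\qquad P_r=\{(s-r,Z_r-Z_s):s\in M_r\}.
\]
If $s\in M_r$ for some $r<s$, let $v(s)$ be the least such $r$ and call $[v(s),s]$ a
\emph{cone interval}. One coordinate of $Z_{v(s)}-Z_s$ vanishes, and two cone intervals are nested
or disjoint. We use the words bead and bubble for \emph{time intervals}. For $r\in\Q$, a
\emph{bead at time $r$} is the closure of a component of $[r,\infty)\setminus M_r$. For rational
$a<t<b$, the \emph{bubble} $I_{a,b}(t)$ is the largest cone interval in $[a,b]$ which contains $t$
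(see Lemma~\ref{lem-bubble}). Let
\[
A_r=\{t\le r:\text{there is no cone interval $[v,s]$ with }v<t<s\le r\}.
\]
This set is closed. We think of $\eta(A_r)$ as the branch of $\eta$ towards $\eta(r)$.

The left frontier at time $t$ is the curve $\lambda^L_t(y)=\eta(\inf\{s\ge t:L_s=y\})$, indexed by
the \emph{heights} $y\le L_t$. Define $\lambda^R_t$ similarly. If $I=[v,s]$ with $s\in M_v$, let
$\beta_I:[0,1]\to\C$ be the loop which follows $\lambda^L_v$ from height $L_v$ to height $L_s$ and
then $\lambda^R_v$ from height $R_s$ to height $R_v$, changing height at constant speed. Let
$U_I=\C\setminus\eta(\R\setminus(v,s))$.

The following standard facts hold almost surely. The first four are the mating-of-trees theorem
\cite[Theorems~1.9 and~1.11]{DMS} and the dictionary that comes with it. See also~\cite{GHS},
\cite[Section~2]{MS} for bubbles, and \cite[Section~2.5]{AG} for the local statement in (M4). For
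the last one see~\cite{IG4,RS} and \cite[Section~2]{GHM}.

\begin{itemize}
\item[(M1)] The curve $\eta:\R\to\C$ is continuous, proper and onto. Call $s\le t$ \emph{linked} if
$L_s=L_t=\min_{[s,t]}L$ or $R_s=R_t=\min_{[s,t]}R$. Two times have the same image if and only if a
finite chain of links joins them.
\item[(M2)] For fixed $r$, the surfaces parameterized by $\eta((-\infty,r])$ and
$\eta([r,\infty))$ are independent $\frac{3\gamma}2$-quantum wedges. The disks of the latter are
the images of the beads at time $r$, and $P_r$ is the closed range of a subordinator whose three
coordinates are stable. The plane is obtained by gluing the two wedges along $\lambda^L_r$ and
$\lambda^R_r$. Thus each pinch point of either wedge identifies one left height with one right
height, and all coincidences between points of these two curves are generated by these
identifications.
\item[(M3)] If $I=[v,s]$ is a bead or a bubble, then $U_I$ is a simply connected domain with
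closure $\eta(I)$. The loop $\beta_I$ runs once around its prime end boundary, and height
differences along $\beta_I$ are the quantum boundary lengths of the surface $(U_I,h)$.
\item[(M4)] The process $Z$ determines $(h,\eta)$ up to a map $z\mapsto cz$. For fixed
$a<b\le\infty$, the increments of $Z$ between $a$ and $b$ determine the curve-decorated quantum
surface filled in between these times.
\item[(M5)] For fixed $r$, the set $\eta(A_r)$ is the range of a whole-plane
SLE$_{\kappa'}(\kappa'-6)$ from $\infty$ to $\eta(r)$. Its Hausdorff dimension is $1+\kappa'/8<2$.
\end{itemize}

We note two consequences of (M1):
\begin{align}
&\lambda^L_s(y)=\lambda^L_t(y)\quad\text{if $s\le t$ and $y\le\textstyle\min_{[s,t]}L$, and
likewise for $R$;}\label{eqn-frontier}\\
&\partial\eta(I)\subset\beta_I([0,1])\quad\text{if $I=[v,s]$ with $s\in M_v$.}\label{eqn-bdy}
\end{align}
For~\eqref{eqn-bdy}, a boundary point other than $\eta(v)$ and $\eta(s)$ is the image of a time in
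$(v,s)$ which is linked to a time outside $I$. A link to a time after $s$ would make the point
equal to $\eta(s)$, and a link to a time before $v$ puts it on $\beta_I$.

\subsection{The characterization theorem}

Let $(\wt h,\wt\eta,Z)$ be a coupling of a field, a curve and the Brownian motion above. For
$-\infty\le a<b\le\infty$, let $\wt{\mcl F}_{a,b}$ be generated by the increments of $Z$ between $a$
and $b$ and by the marked quantum surfaces $(\wt\eta([v,s]),\wt h,\wt\eta(s))$, where $[v,s]$ runs
over the cone intervals which are maximal in some subinterval of $(a,b)$ with rational endpoints.
Let $\wt{\mcl S}_t$ be the beaded surface $(\wt\eta([t,\infty)),\wt h,\wt\eta(t),\infty)$.

\begin{thm}[{\cite[Theorem~2.4]{GM}}]\label{thm-main}
Let $\wt h$ be an embedding into $(\C,0,\infty)$ of a $\gamma$-quantum cone, and let
$\wt\eta:\R\to\C$ be a continuous curve parameterized by $\mu_{\wt h}$ with $\wt\eta(0)=0$. Let
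$(h,\eta)$ be the pair determined by $Z$. Assume the following.
\begin{enumerate}
\item (Markov property) For each $t\in\R$, the $\sigma$-algebras $\wt{\mcl F}_{-\infty,t}$ and
$\wt{\mcl F}_{t,\infty}$ are independent. Moreover $\wt{\mcl S}_t$ is a $\frac{3\gamma}2$-quantum
wedge independent of $\wt{\mcl F}_{-\infty,t}$.
\item (Topology and consistency) There is a homeomorphism $\Phi:\C\to\C$ with
$\Phi\circ\eta=\wt\eta$. For each $t\in\Q$, it a.s.\ carries the quantum length measure of $h$ on
$\partial\eta([t,\infty))$ to that of $\wt h$ on $\partial\wt\eta([t,\infty))$.
\end{enumerate}
Then $\Phi$ is a.s.\ multiplication by a complex number, and $(\wt h,\wt\eta)$ is an embedding of a
$\gamma$-quantum cone decorated by an independent whole-plane space-filling SLE$_{\kappa'}$
parameterized by quantum area.
\end{thm}

As in~\cite{GM}, it is understood that $\Phi$ takes left boundaries to left boundaries, that is,
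preserves orientation; otherwise $\Phi(z)=\ol z$ would be allowed. We put a tilde on the image
under $\Phi$ of any object from Section~\ref{sec-mot}. All topological statements made there pass
to these images. By condition~2, for $r\in\Q$ the disks of $\wt{\mcl S}_r$ are the $\wt U_I$ with
$I$ a bead at time $r$, and height differences along $\wt\beta_I$ are quantum lengths for $\wt h$.
The pair $(h,\eta)$ itself satisfies the hypotheses, so everything we prove about
$(\wt h,\wt\eta)$ also holds for it.

\section{The law of the bubbles}\label{sec-law}

For a bead or bubble $I$, let $f:\D\to\wt U_I$ be the conformal map for which
$f^{-1}\circ\wt\beta_I$ sends $\frac14,\frac12,\frac34$ to three points of $\partial\D$ which are
fixed once and for all. The \emph{code} of $I$ is
\[
\wt\Sigma_I=\big((f^{-1})_*\mu_{\wt h},\ f^{-1}\circ\wt\beta_I\big).
\]
We use the weak topology on finite measures on $\ol\D$ for the first entry and $L^1([0,1])$ for the
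second. Define $\Sigma_I$ in the same way from $(h,\eta)$.

Fix a grid $G=2^{-n}\Z$. For $t\in\Q\setminus G$, let $I(t)=I_{a,b}(t)$, where $a<t<b$ are the
neighbors of $t$ in $G$. Any two of these \emph{grid bubbles} are equal or disjoint. Let
$T\supset G$ be the complement of the union of their interiors, and call $\mathsf S=(T,Z|_T)$ the
\emph{skeleton}. The goal of this section is the following.

\begin{prop}\label{prop-law}
We have $\big(\mathsf S,(\wt\Sigma_{I(t)})_{t\in\Q\setminus G}\big)\eqD
\big(\mathsf S,(\Sigma_{I(t)})_{t\in\Q\setminus G}\big)$.
\end{prop}

\subsection{Approximating a bubble from inside}

In this subsection and the next, we fix rational $a<t<b$ and write $I=[\sigma,\tau]=I_{a,b}(t)$.
For rational $r<t$, let $D(r)$ be the bead at time $r$ which contains $t$.

\begin{lem}\label{lem-bubble}
Almost surely $I$ exists, $a<\sigma<t<\tau<b$, and the following hold.
\begin{itemize}
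\item[(i)] Both coordinates of $Z-Z_\tau$ are positive on $(\sigma,\tau)$.
\item[(ii)] $D(r)\to I$ as $r\downarrow\sigma$, and $I_{a,r}(t)\to I$ as $r\uparrow\tau$, in the
sense that the endpoints converge.
\item[(iii)] $\beta_I$ is a Jordan curve.
\end{itemize}
\end{lem}
\begin{proof}
The cone intervals containing $t$ are the $[v(s),s]$ with $s\in M_t\setminus\{t\}$, and they
increase with $s$. They stop being contained in $[a,b]$ once $s$ has passed $b$, or $L_s$ and $R_s$
have both passed their minima over $[a,t]$. Relative to $(t,Z_t)$, these three levels are
independent of $P_t$, and a stable subordinator a.s.\ jumps over a given level. So $I$ exists and
$\tau$ is the left endpoint of a bead at time $t$. The inequalities are strict because a fixed time
is a.s.\ not an endpoint of a cone interval.

(i) The local minimum values of $L-L_t$ and $R-R_t$ on $(-\infty,t)$ form a countable set
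independent of $P_t$, so a.s.\ they include neither $L_\tau-L_t$ nor $R_\tau-R_t$. This gives (i)
on $(\sigma,t)$. Now use that $I=I_{a,b}(t')$ for all rational $t'\in(\sigma,\tau)$.

(ii) A limit point $x\in I$ of the endpoints of $D(r)$ satisfies $Z_x\le Z_\sigma$, so a coordinate
of $Z_x-Z_\tau$ vanishes. By (i), $x\in\{\sigma,\tau\}$, which gives the first claim. As $M_t$ has
no isolated points, it accumulates at $\tau$ from the left. Hence the right endpoint of
$I_{a,r}(t)$ tends to $\tau$. A limit point $x\le t$ of the left endpoints again has a vanishing
coordinate of $Z_x-Z_\tau$, so $x=\sigma$.

(iii) Say $R_\sigma=R_\tau$. Suppose that $\lambda^L_\sigma(y)=\lambda^L_\sigma(y')$ with
$L_\tau\le y'<y<L_\sigma$. Take a rational $r>\sigma$ close to $\sigma$. By~\eqref{eqn-frontier},
$\lambda^L_r(y)=\lambda^L_r(y')$. By (M2), $y$ and $y'$ are joined by an even number of pinch
identifications, alternating between the past and future wedges at time $r$. So one of $y,y'$ is
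a pinch height of the future wedge, and its partner on the right is a pinch height of the past
wedge. By (ii), any given height in $(L_\tau,L_\sigma)$ is interior to the left side of $D(r)$ when
$r$ is close to $\sigma$. Hence $y'=L_\tau$, and $R_\tau$ is a pinch height of the past wedge. This
has probability zero: the two wedges are independent, and since $I=I_{a,b}(r)$, the time $\tau$ is
one of the countably many endpoints of beads at time $r$.
\end{proof}

\begin{lem}\label{lem-conv}
If $I_k\subset I$ are beads or bubbles and $I_k\to I$, then $\wt\Sigma_{I_k}\to\wt\Sigma_I$.
\end{lem}
\begin{proof}
Let $f$ be the map defining $\wt\Sigma_I$, which is a homeomorphism $\ol\D\to\wt\eta(I)$ by
Lemma~\ref{lem-bubble}(iii), and let $\omega=f^{-1}\circ\wt\beta_I$. Since $\wt\eta$ is continuous
and $\wt\eta(\sigma)=\wt\eta(\tau)$, the domains $V_k=f^{-1}(\wt U_{I_k})$ agree with $\D$ outside
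shrinking neighborhoods of $\omega(0)$. Let $g_k:V_k\to\D$ be conformal with $g_k(0)=0$ and
$g_k'(0)>0$. By Schwarz reflection and the kernel theorem, $g_k$ tends to the identity locally
uniformly on $\ol\D\setminus\{\omega(0)\}$. For $x\in(0,1)$ and large $k$, \eqref{eqn-frontier}
gives $\wt\beta_{I_k}(x)=\wt\beta_I(x_k)$ with $x_k\to x$. Hence
$g_k\circ f^{-1}\circ\wt\beta_{I_k}\to\omega$ pointwise on $(0,1)$. In particular the M\"obius maps
which restore the three-point normalization tend to the identity. Both entries of the code now
converge by dominated convergence.
\end{proof}

\subsection{One bubble}

For rational $r\in(a,b)$, let $\mcl G_r$ be generated by $\wt{\mcl F}_{-\infty,r}$ and $P_r$. This
$\sigma$-algebra determines the cone intervals which contain $r$. It therefore contains the event
$\{r\in I\}=\{t\in I_{a,b}(r)\}$. Call a random variable \emph{early} if, for each such $r$, it
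agrees on $\{r\in I\}$ with a $\mcl G_r$-measurable variable. For example, $\sigma$, $\tau$,
$(Z-Z_\tau)|_{(-\infty,\sigma]}$ and $P_\tau$ are early. Let
$Z^+=(Z_{\tau+s}-Z_\tau)_{s\ge0}$.

\begin{lem}\label{lem-one}
The code $\wt\Sigma_I$ is $\wt{\mcl F}_{-\infty,r}$-measurable for all $r>b$. If $H$ is early, then
$(H,Z^+,\wt\Sigma_I)\eqD(H,Z^+,\Sigma_I)$.
\end{lem}
\begin{proof}
We may assume that $H$ is real and bounded. Let $\varphi$ be a bounded continuous function of codes.

\medskip\noindent\textit{Step 1: approximation by beads.}
For rational $r<t$, the pair $(P_r,\wt\Sigma_{D(r)})$ is a function of $\wt{\mcl S}_r$, and
$(P_r,\Sigma_{D(r)})$ is the same function of the future wedge of $(h,\eta)$. By condition~1 and
(M4), the two pairs have the same law and each is independent of $\wt{\mcl F}_{-\infty,r}$. Thus
$\wt\Sigma_{D(r)}$ and $\Sigma_{D(r)}$ have the same conditional law given $\mcl G_r$. Let $r_k$ be
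the first point of $2^{-k}\Z$ in $I$. Then $H\one_{r_k=r}$ is $\mcl G_r$-measurable, so
\[
\E\big[H\one_{r_k=r}\,\varphi(\wt\Sigma_{D(r)})\big]
=\E\big[H\one_{r_k=r}\,\varphi(\Sigma_{D(r)})\big].
\]
Sum over $r<t$ and let $k\to\infty$. Lemmas~\ref{lem-bubble}(ii) and~\ref{lem-conv} give
\begin{equation}\label{eqn-one}
\E[H\varphi(\wt\Sigma_I)]=\E[H\varphi(\Sigma_I)].
\end{equation}
A code determines the underlying marked quantum surface. By (M3), $\Sigma_I$ is in turn a.s.\ a
measurable function of this surface. Since $\wt\Sigma_I\eqD\Sigma_I$, the same is true of
$\wt\Sigma_I$. This proves the first assertion, for every bubble.

\medskip\noindent\textit{Step 2: approximation by smaller bubbles.}
The increments of $Z$ after $r$ are independent of $\wt{\mcl F}_{-\infty,r}$. By It\^o's excursion
theory, given $\mcl G_r$ the paths of $Z$ over the beads at time $r$ are independent, with laws
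depending only on their durations and displacements. So for each bounded measurable $F$ there is a
bounded function $F^*$, not depending on $r$, with $\E[F(Z^+)\mid\mcl G_r]=F^*(P_\tau)$ on
$\{r\in I\}$.

Now let $r_k$ be the last point of $2^{-k}\Z$ in $I$, and let $I_k=I_{a,r_k-2^{-k}}(t)$. For
$r>t+2^{-k}$, the variable $H\one_{r_k=r}\varphi(\wt\Sigma_{I_k})$ is $\mcl G_r$-measurable by
Step~1. Multiply it by $F(Z^+)$, condition on $\mcl G_r$, sum over $r$ and let $k\to\infty$. The
same two lemmas give
\[
\E[HF(Z^+)\varphi(\wt\Sigma_I)]=\E[HF^*(P_\tau)\varphi(\wt\Sigma_I)].
\]
By (M4), this argument also applies with $\Sigma$ in place of $\wt\Sigma$. The two right sides
agree by~\eqref{eqn-one}, because $HF^*(P_\tau)$ is early.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-law}}

Let $t_1<\dots<t_m$ lie in $\Q\setminus G$ and put $I_j=I(t_j)$. The skeleton tells us which $I_j$
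coincide, so it suffices to compare the two laws on the event that they are distinct. We replace
$\wt\Sigma_{I_j}$ by $\Sigma_{I_j}$ for $j=m,m-1,\dots,1$ in turn, applying Lemma~\ref{lem-one} with
$I=I_j=[\sigma,\tau]$. We must check that the other variables present at that stage are functions
of $Z^+$ and of early variables.

Both coordinates of $Z|_I$ are minimal at $\tau$. Hence $\sigma$, $\tau$ and
$Z|_{\R\setminus(\sigma,\tau)}$ determine the cone intervals not contained in $I$, and so they
determine $\mathsf S$. They also determine $\Sigma_{I_i}$ for $i>j$, by (M4). For $i<j$, on the
event $\{t_i<\sigma<r<\tau\}$ the bubble $I_i$ is unchanged if its grid interval is truncated at
any rational time in $(\sigma,r)$. By the first assertion of Lemma~\ref{lem-one},
$\wt\Sigma_{I_i}$ restricted to $\{t_i<\sigma\}$ is therefore early. \qed

\section{Diameter estimate for the unknown curve}\label{sec-diam}

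Fix rationals $r_1<r_2<r$ with $0\notin[r_1,r_2]$, and let $E=A_r\cap[r_1,r_2]$. An
\emph{$E$-interval} is an interval $[s,t]$ with $s<t$ and $s,t\in E$. Put $\vartheta=1-1/q>0$ and
$\mu=\mu_{\wt h}$. This section proves the following estimate.

\begin{prop}\label{prop-count}
Almost surely, for each $u>0$ there is a $C<\infty$ with the following property. Let
$\delta\in(0,1)$ and let $W$ be a union of $N\ge1$ balls of radius $\delta$. Consider
non-overlapping $E$-intervals whose images under $\wt\eta$ meet $W$ and have diameter at least
$\delta$. Then their number is at most
\[
C\delta^{-2-u}(N\delta^2)^\vartheta .
\]
\end{prop}

The proof uses the law of $\wt h$ and the law of each $\wt{\mcl S}_t$, but nothing about their joint
law. The statement is invariant under $z\mapsto cz$, so we assume that $\wt h$ is in the circle
average embedding.

\subsection{Two estimates for LQG measures}

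\begin{lem}\label{lem-measure}
There are constants $\Lambda,\Lambda'$, depending only on $\gamma$ and $q$, such that a.s.\ the
following hold.
\begin{itemize}
\item[(i)] $\mu(B_\rho(z))\succeq\rho^\Lambda$, uniformly over the balls in any bounded set.
\item[(ii)] For rational $u\in(0,1/6)$, compact $K\subset\C\setminus\{0\}$ and all small
$\rho\in2^{\Z}$,
\[
\sum_{z\in K\cap\frac\rho2\Z^2}X_\rho(z)^q\preceq\rho^{-2-\Lambda'u},\qquad\text{where}\quad
X_\rho(z)=\frac{\mu(B_{\rho^{1-2u}}(z))}{\mu(B_{\rho/2}(z))}.
\]
\end{itemize}
\end{lem}
\begin{proof}
The density of $\mu$ with respect to the measure of a whole-plane GFF is locally bounded below, and
locally bounded above away from $0$. So we may replace $\wt h$ by that GFF. Then (i) follows from
the negative moment bound and the Borel--Cantelli lemma, applied to the balls $B_\rho(z)$ with
$\rho$ dyadic and $z\in\rho\Z^2$. The GFF modulo constants is invariant under translation and
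scaling, so $X_\rho(z)\eqD\mu(B_1(0))/\mu(B_{\rho^{2u}/2}(0))$. By H\"older's inequality,
$\E[X_\rho(z)^q]\preceq\rho^{-(\Lambda'-1)u}$ for some $\Lambda'$. Markov's inequality and
Borel--Cantelli give (ii).
\end{proof}

Next consider a disk $(\HH,\phi,0,\infty)$ of a $\frac{3\gamma}2$-quantum wedge, embedded as
in~\eqref{eqn-bead}. Let $\mcl J$ be the set of closed dyadic intervals of $\R$ which do not contain
$0$. For an integer $n_0$, fix $n_0$ balls of radius $1/(4n_0)$ whose doubles are disjoint and lie
in $[0,1]\times[1,2]$. Translate and scale them into the square $J\times[|J|,2|J|]$, and let $B_J$
be the one of least $\mu_\phi$-mass. For $p,c_0>0$, set
\[
\xi_J=1+\frac{\mu_\phi(B_J)}{\nu_\phi(J)^2},\qquad w_J=\max(|J|,|J|^{-1})^{c_0},\qquad
\Xi(\phi)=\sum_{J\in\mcl J}w_J\,\nu_\phi(J)^q\,\xi_J^p .
\]

\begin{lem}\label{lem-wedge}
For each $p>0$ one can choose $n_0$ and $c_0$ so that the following holds. For $N>0$, sum $\Xi$
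over those disks of a $\frac{3\gamma}2$-quantum wedge whose perimeter, added to the perimeters of
all earlier disks, is at most $N$. Then this sum has finite expectation.
\end{lem}
\begin{proof}
\noindent\textit{Step 1: the free-boundary GFF.}
For this field, the law of $\xi_J$ does not depend on $J$. Indeed, $\xi_J$ is unchanged when a
constant is added to the field, and the field modulo constants is invariant under real translation
and scaling. Fix $J$. On the $n_0$ doubled balls, write the field as a sum of independent
zero-boundary GFFs and a harmonic function. The supremum of the harmonic function over the original
balls has a Gaussian tail. The masses of these balls for the zero-boundary fields are independent
and have finite mean, so their minimum exceeds $x$ with probability $O(x^{-n_0})$. Since the length
of $J$ has all negative moments, $\xi_J$ has moments of all orders less than $n_0$.

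\medskip\noindent\textit{Step 2: the field $\phi_0$.}
Let $k\in\Z$ and change coordinates by $z\mapsto2^kz$. On $\{1\le|z|\le4\}$, the field $\phi_0$
becomes $h_k+Y_{k\log2}+e_k$. Here $h_k$ is a free-boundary GFF, obtained by adding a radial Brownian
motion to $h^\dagger(2^k\cdot)$, and $e_k$ is continuous. By the description of $Y$ through a
three-dimensional Brownian motion, each exponential moment of $\sup|e_k|$ is bounded uniformly in
$k$. For the same reason, $\E[e^{sY_{k\log2}}]$ decays exponentially in $|k|$ for each $s>0$. In
particular the perimeter $\ell_0=\nu_{\phi_0}(\R)$ has finite mean and all negative moments.

Let $\alpha=2\mathsf a/\gamma\in(0,1)$. Since $\zeta(q)>1$, we can choose $q'\in(q,4/\gamma^2)$ with
$q\zeta(q')/q'>1$. For $i\ge0$, there are $2^{i+1}$ intervals $J\in\mcl J$ of length $2^{k-i}$ in
$\pm[2^k,2^{k+1}]$. For each of them, apply H\"older's inequality with exponent $q'/q$ on the
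factor $\nu_{h_k}(2^{-k}J)^q$. If $n_0$ is large, the other factors have the required moments, and
\eqref{eqn-moment} gives
\[
\E\big[\ell_0^{\alpha-q}\,\nu_{\phi_0}(J)^q\,\xi_J^p\big]\preceq2^{-c_1|k|}\,2^{-(1+c_1)i}
\]
for some $c_1>0$. As $w_J\le2^{c_0(|k|+i)}$, any $c_0<c_1$ yields
$\E[\ell_0^{\alpha-q}\Xi(\phi_0)]<\infty$.

\medskip\noindent\textit{Step 3: the wedge.}
The perimeter of $\phi_0+c$ is $\ell=e^{\gamma c/2}\ell_0$, and
$\Xi(\phi_0+c)=(\ell/\ell_0)^q\Xi(\phi_0)$. In the variables $(\ell,\phi_0)$, the intensity measure
is a multiple of the product measure $\ell^{-1-\alpha}d\ell\otimes\ell_0^\alpha\,\mathbb P(d\phi_0)$.
So given all the perimeters, the conditional mean of $\Xi$ for a disk of perimeter $\ell$ is a finite
constant times $\ell^q$. Finally, $\sum\ell\le N$ implies $\sum\ell^q\le N^q$.
\end{proof}

\subsection{Comparing a segment with a ball}

The next lemma is the heart of the proof. Recall that $\mu(\wt\eta([s,t]))=t-s$.

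\begin{lem}\label{lem-round}
Almost surely, for each $u\in(0,1)$ there is a $C<\infty$ such that for every $E$-interval $[s,t]$
with $t-s\le1/C$, there is a ball $B_\rho(z)$ with
\[
\wt\eta([s,t])\subset B_{C\rho^{1-u}}(z),\qquad \mu(B_\rho(z))\le C\rho^{-u}(t-s),\qquad
\rho^{2\Lambda}\le C(t-s).
\]
\end{lem}
\begin{proof}
It suffices to treat a fixed $u$. Let $\ep=\min(1/6,u/(6\Lambda))$ and use Lemma~\ref{lem-wedge}
with $p=8/\ep$. Implicit constants do not depend on $[s,t]$. For $x\in[r_1-1,r_2]$, let $\ol x$ be
the first time in $M_x\cap[r,\infty)$. These times are at most $\ol{r_1-1}$.

\medskip\noindent\textit{Step 1: reduction to frontier arcs.}
For $x\in E\cap[s,t]$, call $\wt\lambda^L_x|_{[y,L_x]}$ a \emph{short arc} if $y\ge L_{\ol x}$ and
$y\ge\min_{[s,t]}L$. Define short arcs on the right in the same way. We claim that if $t-s$ is small,
then every point of every short arc is joined to $\wt\eta(s)$ by a concatenation of at most three
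short arcs, and $\wt\eta([s,t])$ lies in the convex hull of the short arcs.

First, $|Z_x-Z_{\ol x}|$ is bounded below on $E$. Otherwise a limit would give $x<x'\in M_x$ with
$Z_x=Z_{x'}$. By~\eqref{eqn-bdy}, the nontrivial compact set $\eta([x,x'])$ would then have a
one-point boundary, which is impossible. So if $t-s$ is small and $x\in E\cap[s,t]$, one coordinate,
say $L$, satisfies $L_{\ol x}\le y:=\min_{[s,x]}L$. Also $L_{\ol s}\le y$. By~\eqref{eqn-frontier},
the short arcs $\wt\lambda^L_x|_{[y,L_x]}$ and $\wt\lambda^L_s|_{[y,L_s]}$ together join $\wt\eta(x)$
to $\wt\eta(s)$. This proves the first claim.

Next, a time in $[s,t]\setminus E$ lies in a cone interval $[x,x']$ which is maximal in
$(-\infty,r]$. We have $[x,x']\subset[s,t]$ because $s,t\in A_r$, and $x\in E$ by maximality.
By~\eqref{eqn-bdy}, the boundary of $\wt\eta([x,x'])$ is covered by short arcs. This proves the
second claim.

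\medskip\noindent\textit{Step 2: cutting a short arc into sides of beads.}
Let $2^{-k-1}<t-s\le2^{-k}$ and consider a short arc $\wt\lambda^L_x|_{[y,L_x]}$. For $m\ge k$, let
$x_m$ be the last point of $2^{-m}\Z$ strictly before $x$. Since $x\in A_r$, the set $M_{x_m}$ misses
$(x,r]$. Hence $[x,\ol x]$ lies in a single bead $D_m$ at time $x_m$. Put $y_{k-1}=y$ and
$y_m=\max(y,\min_{[x_m,x]}L)$, so that $y_m\uparrow L_x$. If $y_{m-1}<y_m$, then
by~\eqref{eqn-frontier} the piece $\wt\lambda^L_x|_{[y_{m-1},y_m]}$ is an arc of the left side of
$\wt U_{D_m}$. As $Z$ is H\"older continuous, its quantum length is
\begin{equation}\label{eqn-length}
y_m-y_{m-1}\preceq2^{-m(1/2-\ep)}\le2^{-m/3}.
\end{equation}

Let $\Xi_N(g)$ be the sum of Lemma~\ref{lem-wedge} for the wedge $\wt{\mcl S}_g$. For each integer
$N$, the variable
\[
\sum_{m\ge0}4^{-m}\sum_{g\in2^{-m}\Z\cap[-N,N]}\Xi_N(g)
\]
has finite mean, so it is a.s.\ finite. Each $D_m$ lies in $[r_1-1,\ol{r_1-1}]$, and the total
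perimeter of the beads at time $x_m$ up to and including $D_m$ is at most the sum of the
oscillations of $L$ and $R$ over this interval. Therefore the disk $\wt U_{D_m}$ satisfies
\begin{equation}\label{eqn-Xi}
\Xi\preceq4^m,\qquad\text{uniformly in $x$ and $m$.}
\end{equation}

\noindent\textit{Step 3: a chain of light balls.}
Let $f:\HH\to\wt U_{D_m}$ be the conformal map from the embedding used to define $\Xi$, and let
$\nu$ be the length measure in this embedding. The map $f$ is continuous up to the boundary, and our
piece is the image of an interval $[b,b']$ contained in $[0,\infty]$ or in $[-\infty,0]$. Decompose
$(b,b')$ into the maximal dyadic intervals $J$ with $|J|\le\dist(J,\{b,b'\})$. These belong to
$\mcl J$, adjacent ones have comparable lengths, and boundedly many have any given length.

Let $z_J$ be the image under $f$ of the center of $B_J$. By Koebe's theorems, $f(B_J)$ contains a
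ball $B_{\rho_J}(z_J)$ such that $|z_J-z_{J'}|\preceq\rho_J$ whenever $J'$ is adjacent to $J$. At
the two ends of the decomposition, $z_J$ tends to $f(b)$ and to $f(b')$.

By~\eqref{eqn-length} and~\eqref{eqn-Xi}, $w_J\nu(J)^q\xi_J^p\preceq4^m\preceq\nu(J)^{-6}$. Hence
$w_J\xi_J^p\preceq\nu(J)^{-8}$. This has two consequences. The first is
\begin{equation}\label{eqn-light}
\mu(B_{\rho_J}(z_J))\le\xi_J\nu(J)^2\preceq\nu(J)^{2-\ep}\preceq(t-s)^{1-3\ep}.
\end{equation}
The second, using also Lemma~\ref{lem-measure}(i), is
$\rho_J^\Lambda\preceq\nu(J)\preceq\min(2^{-m/3},w_J^{-1/8})$. So $\rho_J$ decays exponentially in
$m+\big|\log|J|\big|$, and
\begin{equation}\label{eqn-sum}
\sum_{m\ge k}\sum_J\rho_J^u\preceq1,\qquad\text{uniformly over short arcs.}
\end{equation}

\noindent\textit{Step 4: the largest ball.}
Consider the balls $B_{\rho_J}(z_J)$ for all the short arcs of $[s,t]$. Choose one, $B_\rho(z)$,
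whose radius is at least half the supremum of their radii. By~\eqref{eqn-sum}, the radii along any
one short arc add up to $O(\rho^{1-u})$. Thus the endpoints of that arc and the centers of its balls
are within $O(\rho^{1-u})$ of each other. By Step~1, $\wt\eta([s,t])\subset B_{C\rho^{1-u}}(z)$.
Lemma~\ref{lem-measure}(i) and~\eqref{eqn-light} give $\rho^\Lambda\preceq(t-s)^{1/2}$. Hence
$(t-s)^{-3\ep}\preceq\rho^{-u}$, and~\eqref{eqn-light} gives the bound on $\mu(B_\rho(z))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-count}}

Let $u\in(0,1/6)$ be rational. Only boundedly many of the intervals are longer than a given
constant, so we may assume that all of them are short. Apply Lemma~\ref{lem-round} to each one and
round off the radius and the center. This assigns to $[s,t]$ a small dyadic $\rho$ and a point
$z\in\frac\rho2\Z^2$ with
\[
\wt\eta([s,t])\subset B_{\rho^{1-2u}}(z),\qquad t-s\succeq\rho^u\mu(B_{\rho/2}(z)).
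\]
By (M1), the origin is a.s.\ visited only at time $0$, so these points $z$ lie in a fixed compact
subset of $\C\setminus\{0\}$. The intervals assigned to a given pair $(\rho,z)$ have total length at
most $\mu(B_{\rho^{1-2u}}(z))$. Hence there are $O(\rho^{-u}X_\rho(z))$ of them.

If the image of $[s,t]$ has diameter at least $\delta$, then $2\rho^{1-2u}\ge\delta$. If it also
meets $W$, then $z$ is within $3\rho^{1-2u}$ of one of the $N$ centers, which leaves
$O(N\rho^{-4u})$ choices. By H\"older's inequality and Lemma~\ref{lem-measure}(ii), the number of
intervals with a given $\rho$ is
\[
\preceq\rho^{-u}(N\rho^{-4u})^{\vartheta}(\rho^{-2-\Lambda'u})^{1/q}
\le N^\vartheta\rho^{-2/q-(\Lambda'+5)u}.
\]
Summing over dyadic $\rho\ge(\delta/2)^{1/(1-2u)}$ gives a constant times
$N^\vartheta\delta^{-2/q-O(u)}=\delta^{-2-O(u)}(N\delta^2)^\vartheta$. Since $u$ can be taken
arbitrarily small, the proposition follows. \qed

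\section{The regluing argument}\label{sec-glue}

Fix the grid $G=2^{-n}\Z$. By Proposition~\ref{prop-law}, after enlarging the probability space we
can find $(\wh h,\wh\eta,\wh Z)\eqD(h,\eta,Z)$ such that $\wh Z$ has the same skeleton as $Z$ and
$\wh\Sigma_I=\wt\Sigma_I$ for every grid bubble $I$. To do so, take the conditional law of
$(h,\eta,Z)$ given its skeleton and codes, evaluate it at $(\mathsf S,(\wt\Sigma_I)_I)$, and sample
from it. Hats denote objects defined from this triple. The theorem will follow quickly from the
next statement.

\begin{prop}\label{prop-agree}
Almost surely there is a $c\in\C\setminus\{0\}$ such that $\wt\eta=c\,\wh\eta$ on $T$.
\end{prop}

On a bubble, each coordinate is minimal at the right endpoint. So between two times of $T$, the
minima of $L$ and $R$ are attained on $T$, and they equal those of $\wh L$ and $\wh R$. It follows
that $Z$ and $\wh Z$ link the same pairs of times of $T$. It also follows that
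$T\cap A_r=T\cap\wh A_r$ for all $r$, since by nesting a cone interval with a point of $T$ in its
interior has both endpoints in $T$.

\subsection{The gluing map}

\begin{lem}\label{lem-map}
There is a homeomorphism $\Psi:\C\to\C$ such that $\Psi\circ\wh\eta=\wt\eta$ on $T$ and $\Psi$ maps
$\wh U_I$ conformally onto $\wt U_I$ for every grid bubble $I$.
\end{lem}
\begin{proof}
The codes agree and the boundaries are Jordan curves. So there are homeomorphisms
$\psi_I:\wh\eta(I)\to\wt\eta(I)$, conformal in the interior, with
$\psi_I\circ\wh\beta_I=\wt\beta_I$. Define $\eta^*=\wt\eta$ on $T$ and $\eta^*=\psi_I\circ\wh\eta$ on
each grid bubble $I$. These definitions agree at the endpoints of $I$. Since
$\eta^*(I)=\wt\eta(I)$, the curve $\eta^*$ is continuous.

We claim that $\eta^*(s)=\eta^*(t)$ whenever $s<t$ are linked by $\wh Z$, say by $\wh L$ at height
$y$. This is clear if both times lie in $T$ or both lie in one grid bubble. By
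Lemma~\ref{lem-bubble}(i), a time inside a bubble is not linked to a time after it. So the only
other case is that $s\in T$ and $t$ is inside a grid bubble $[\sigma,\tau]$ with $s<\sigma$. Then
$\wh\eta(t)=\wh\lambda^L_\sigma(y)$ lies on the boundary loop, so
$\eta^*(t)=\wt\lambda^L_\sigma(y)$. As $L_s=y=\min_{[s,\sigma]}L$, this point is $\wt\eta(s)$
by~\eqref{eqn-frontier}.

By (M1), $\wh\eta$ is a quotient map and $\eta^*=\Psi\circ\wh\eta$ for a continuous $\Psi$. Exchanging
the roles of $(\wh\eta,\wh Z)$ and $(\wt\eta,Z)$ gives a continuous inverse.
\end{proof}

Let $\Gamma=\C\setminus\bigcup_I\wh U_I$, where the union is over the grid bubbles.

\begin{lem}\label{lem-cover}
The set $\Gamma\setminus\wh\eta(G)$ is covered by the countably many sets $\wh\eta(E')$, where
$E'=T\cap\wh A_r\cap[r_1,r_2]$ for rational $r_1<r_2<r$ with $0\notin[r_1,r_2]$.
\end{lem}
\begin{proof}
We first consider a frontier point $\wh\lambda^L_x(y)$ with $x\in T$ and $y<\wh L_x$; the right
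frontier is the same. This point is $\wh\eta(x')$, where $x'$ is the last time before $x$ at which
$\wh L=y$. Then $x'\in\wh A_x$. Hence $x'\in T$ and $x'\in\wh A_r$ for rational $r\in(x',x)$. So
every such point is covered or lies in $\wh\eta(G)$. This accounts for the boundaries of the grid
bubbles.

The remaining points of $\Gamma\setminus\wh\eta(G)$ have the form $\wh\eta(t)$ with $t\in T$ and
$a<t<b$ for consecutive $a,b\in G$. If $t\in\wh A_r$ for some $r>t$, we are done. Otherwise there
are cone intervals $[v,s]$ of $\wh Z$ with $v<t<s$ and $s$ arbitrarily close to $t$. Since $t\in T$,
those with $s\le b$ have $v<a$. Letting $s\downarrow t$ gives $t\in\wh M_a$. So $\wh\eta(t)$ is the
frontier point $\wh\lambda^L_a(\wh L_t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-agree}}

\noindent\textit{Step 1: almost every line meets $\Gamma$ in a set whose image has zero length.}
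By Lemma~\ref{lem-cover}, it suffices to prove this for a single set $\wh\eta(E')$. We treat
horizontal lines; vertical lines are the same. Since $E'\subset A_r\cap\wh A_r$,
Proposition~\ref{prop-count} applies to $E'$-intervals for both $\wt\eta$ and $\wh\eta$. Fix
$d\in(1+\kappa'/8,2)$, and take $u>0$ so small that
\[
\theta:=1-\big(2+u-(2-d)\vartheta\big)\big(\tfrac12+u\big)>0 .
\]

First apply the proposition to $\wt\eta$, with $W$ a cover of $\wt\eta([r_1,r_2])$ by
$O(\delta^{-2})$ balls. It shows that in any family of non-overlapping $E'$-intervals, the $j$th
largest $\wt\eta$-image has diameter $O(j^{-1/(2+u)})$. So for any $m$ such intervals $K_1,\dots,K_m$,
\begin{equation}\label{eqn-tilde-sum}
\sum_{j=1}^m\diam\wt\eta(K_j)\preceq m^{1/2+u}.
\end{equation}

Let $k_0\ge1$. By (M5), we can cover $\wh\eta(E')$ by $\bigcup_{k\ge k_0}W_k$, where $W_k$ is a union
of at most $2^{dk}$ balls of radius $2^{-k}$. Fix $k$ and put $\delta=2^{-k}$. Let $t_0=\min E'$, and
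let $t_{j+1}$ be the first time of $E'$ after $t_j$ with $\diam\wh\eta([t_j,t_{j+1}])\ge\delta$. If
there is no such time, take $t_{j+1}=\max E'$. Stop on reaching $\max E'$. The sets
$E_j=E'\cap[t_j,t_{j+1})$ cover all of $E'$ but one point, and $\diam\wh\eta(E_j)\le\delta$.

Keep those $j$ for which $\wh\eta(E_j)$ meets $W_k$. By the proposition for $\wh\eta$, there are
$O(\delta^{-2-u+(2-d)\vartheta})$ of them. Let $F_k(y)$ be the sum of $\diam\wt\eta(E_j)$ over the
kept $j$ for which $\wh\eta(E_j)$ meets the line $\R+iy$. Each $j$ contributes only for $y$ in an
interval of length $\delta$. Hence~\eqref{eqn-tilde-sum} gives
\[
\int_\R F_k(y)\,dy\preceq\delta\,\big(\delta^{-2-u+(2-d)\vartheta}\big)^{1/2+u}=2^{-\theta k},
\]
with a constant which depends on neither $k$ nor $k_0$. Since $\Psi(\wh\eta(E_j))=\wt\eta(E_j)$, the
one-dimensional Hausdorff content of $\Psi(\wh\eta(E')\cap(\R+iy))$ is at most
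$\sum_{k\ge k_0}F_k(y)$. The integral of this bound tends to $0$ as $k_0\to\infty$. So the content
vanishes for a.e.\ $y$.

\medskip\noindent\textit{Step 2: $\Psi$ is conformal.}
Let $g=|\Psi'|$ off $\Gamma$ and $g=0$ on $\Gamma$. For compact $K$, the integral $\int_Kg^2$ is at
most the area of $\Psi(K)$, so $g\in L^2_{\rm loc}$. Let $[z,z']$ be a segment of a horizontal or
vertical line for which the conclusion of Step~1 holds. With $\mcl H^1$ denoting length measure,
\[
|\Psi(z)-\Psi(z')|\le\mcl H^1\big(\Psi([z,z'])\big)=\mcl H^1\big(\Psi([z,z']\setminus\Gamma)\big)
\le\int_{[z,z']}g .
\]
Thus $\Psi$ is absolutely continuous on almost every such line and lies in $W^{1,2}_{\rm loc}(\C)$.
By Lemma~\ref{lem-cover} and (M5), $\Gamma$ has zero area, so $\ol\partial\Psi=0$ almost everywhere.
By Weyl's lemma, $\Psi$ is entire. It is a homeomorphism and fixes $0$, so $\Psi(z)=cz$. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

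We have $1\in G\subset T$. By Proposition~\ref{prop-agree},
\[
\Big(Z_t,\frac{\wt\eta(t)}{\wt\eta(1)}\Big)_{t\in G}
=\Big(\wh Z_t,\frac{\wh\eta(t)}{\wh\eta(1)}\Big)_{t\in G}
\eqD\Big(Z_t,\frac{\eta(t)}{\eta(1)}\Big)_{t\in G}.
\]
This holds for $G=2^{-n}\Z$ and every $n\ge0$. By continuity,
$(Z,\wt\eta/\wt\eta(1))\eqD(Z,\eta/\eta(1))$. By (M4), $\eta/\eta(1)$ is a measurable function of
$Z$, so $\wt\eta/\wt\eta(1)$ is a.s.\ the same function of $Z$. Since $\eta$ is onto, $\Phi$ is a.s.\
multiplication by $\wt\eta(1)/\eta(1)$.

Both curves are parameterized by quantum area, so $\mu_{\wt h}=\Phi_*\mu_h$. Therefore
$(\C,\wt h,0,\infty,\wt\eta)$ and $(\C,h,0,\infty,\eta)$ are the same curve-decorated quantum
surface. \qed

\end{document}
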